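# A short proof of curvature blow-up for a degenerate parabolic model of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the finite-time blow-up theorem of Fanelli and Granero-Belinchón. It uses only one-variable calculus and does not differentiate the equations. It needs no symmetry, works for $C^2$ solutions, removes a size condition on the data, and gives the exact time at which the curvature diverges. We also show separately that solutions satisfying the hypotheses exist.

## 1. Known results and what is new

Fix real numbers $\alpha,\beta\ge1$ and $\kappa>0$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider the system

$$
v_t=(\omega^\alpha v_x)_x,\qquad \omega_t=\kappa(\omega^\beta\omega_x)_x+\omega^\alpha v_x^2,\qquad \omega\ge0, \tag{1}
$$

with initial data $(v_0,\omega_0)$. Mielke [3] studied it as a reduction of the turbulence models of Prandtl and Kolmogorov.

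A *classical solution* on $[0,T)$ is a solution with $v,\omega\in C([0,T);C^2(\mathbb T))$. By (1), $v_t$ and $\omega_t$ are then continuous. We write

$$
A(t)=\omega_{xx}(t,0),\qquad B(t)=v_x(t,0),\qquad A_0=A(0),\qquad B_0=B(0).
$$

### The known theorem

The main result of Fanelli and Granero-Belinchón is the following.

**Theorem FG** ([1, Theorem 3.1]). *Let $(v,\omega)$ be an $H^5$ solution with $v_0$ odd, $\omega_0$ even, and $\omega_0(0)=0<A_0$. Assume one of the following:*

- *$\beta=1$ and $\alpha\in\{1\}\cup[2,\infty)$;*
- *$\alpha=1$, $\beta\in\{2\}\cup[3,\infty)$ and $B_0\ge\sqrt{2A_0}$.*

*Then there is $t_0>0$ such that, if the solution does not blow up first at a different time and place, $A(t)\to+\infty$ as $t\uparrow t_0$.*

The proof in [1] is the only one I know for the coupled system. It follows Taylor coefficients at a zero of $\omega$, a method that [1] credits to Bae and Granero-Belinchón [4] (see also Jeong and Kang [5]). For $v\equiv0$, system (1) is the porous medium equation. There, singularity formation at a quadratic zero of the pressure goes back to Aronson [6] and underlies the theory of waiting times [7].

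### The result proved here

**Theorem 1.** *Let $(v,\omega)$ be a classical solution on $[0,T)$ with $\omega_0(0)=0<A_0$. Assume that*

$$
\beta=1,\qquad\text{or}\qquad \alpha=1\ \text{ and }\ B_0\ne0. \tag{2}
$$

*Then there is a finite $t_0>0$, depending only on $\alpha,\beta,\kappa,A_0,B_0$, such that $T\le t_0$, and*

$$
\lim_{t\uparrow T}\omega_{xx}(t,0)=+\infty\quad\text{if and only if}\quad T=t_0 .
$$

This contains Theorem FG. The $H^5$ solutions of [1] lie in $C([0,T);H^4)$, so they are classical, and each alternative in Theorem FG implies (2). Take $T$ to be the lifespan of the solution. Either $T<t_0$, which is the earlier breakdown allowed by Theorem FG, or $A(t)\to+\infty$ as $t\uparrow t_0$.

We keep from [1] the idea of following $A$ and $B$, and we reach the same two ODEs. Each of the three stages of that proof is replaced.

| Stage | In [1] | Here |
|---|---|---|
| The zero stays at $x=0$ | Propagation of parity, which rests on uniqueness for (1), followed by an ODE for $\omega(t,0)$ | The pointwise bound $\lvert\omega_t\rvert\le C\omega$ |
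| Equations for $A,B$ | Differentiation of (1), giving identities with four and ten terms that contain $\partial_x^4\omega$, $\omega^{\alpha-2}$ and $\omega^{\beta-3}$ | Division of (1) by $x$ and $x^2$ |
| Blow-up | Three cases, using a first integral and Riccati comparisons | One change of time, which makes the ODEs linear |

Section 2 contains the entire proof. Sections 3 and 4 are complements on existence and on convection, and Section 2 does not depend on them.

## 2. Proof of Theorem 1

With the convention $\omega^0=1$, system (1) reads

$$
v_t=\omega^{\alpha-1}\big(\omega v_{xx}+\alpha\,\omega_xv_x\big),\qquad
\omega_t=\kappa\,\omega^{\beta-1}\big(\omega\omega_{xx}+\beta\,\omega_x^2\big)+\omega^{\alpha-1}\,\omega v_x^2. \tag{3}
$$

Put $p=1$ if $\alpha=1$ and $p=0$ otherwise. Put $k=3\kappa$ if $\beta=1$ and $k=0$ otherwise. Hypothesis (2) says that $k+pB_0^2>0$.

**Step 1: the zero stays at the origin.** Fix $T'<T$ and an upper bound $M>0$ for $\omega_{xx}$ on $[0,T']\times\mathbb T$. Taylor's formula gives

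$$
0\le\omega(t,x+h)\le\omega(t,x)+h\,\omega_x(t,x)+\tfrac12Mh^2 .
$$

The choice $h=-\omega_x/M$ yields Glaeser's inequality [8], $\omega_x^2\le2M\omega$. Hence (3) gives $|\omega_t|\le C\omega$, and $\omega(t,0)=0$ by Grönwall's lemma. It follows that $\omega_x(t,0)=0$ and, by (3), that $v(t,0)=v_0(0)$.

**Step 2: divide by $x$ and $x^2$.** By Step 1 and Taylor's formula, as $x\to0$ we have, uniformly for $t\in[0,T']$,

$$
\frac{2\omega}{x^2},\ \ \frac{\omega_x}{x},\ \ \omega_{xx}\ \longrightarrow\ A,
\qquad\qquad
\frac{v-v_0(0)}{x},\ \ v_x\ \longrightarrow\ B .
$$

Also $\omega^{\alpha-1}\to p$ and $\kappa\omega^{\beta-1}\to k/3$. Since $p\alpha=p$ and $k\beta=k$, (3) gives, again uniformly,

$$
\frac{v_t}{x}\to pAB,\qquad \frac{2\omega_t}{x^2}\to \frac k3\,(A^2+2A^2)+pAB^2 .
$$

When functions of $t$ and their derivatives both converge uniformly, the derivative of the limit is the limit of the derivatives. So $A$ and $B$ are $C^1$ on $[0,T)$, and

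$$
B'=A\cdot pB,\qquad A'=A\,(kA+pB^2). \tag{4}
$$

**Step 3: use $A$ as a clock.** By (4), $A$ stays positive. In the time variable $s(t)=\int_0^tA$, the system becomes $dB/ds=pB$ and $dA/ds=kA+pB^2$. Thus

$$
B=B_0e^{ps},\qquad A=F(s):=e^{ks}\Big(A_0+pB_0^2\int_0^se^{(2-k)r}\,dr\Big). \tag{5}
$$

Since $k+pB_0^2>0$, the positive function $F$ grows at least exponentially. From $ds/dt=F(s)$ we obtain, for every $t<T$,

$$
t=\int_0^{s(t)}\frac{dr}{F(r)}\ <\ t_0:=\int_0^\infty\frac{dr}{F(r)}\ <\ \infty. \tag{6}
$$

Hence $T\le t_0$. If $T<t_0$, then $s$ stays bounded, and so do $A$ and $B$. If $T=t_0$, then $s(t)\to\infty$ and $A(t)=F(s(t))\to+\infty$. ∎

### Remarks

1. *The time $t_0$.* If $\beta=1<\alpha$, then (6) gives $t_0=1/(3\kappa A_0)$. If $\alpha=1<\beta$, the substitution $u=e^{-2r}$ gives
$$
t_0=\int_0^1\frac{du}{2A_0u+B_0^2(1-u)}=\frac{\log(2A_0/B_0^2)}{2A_0-B_0^2},
$$
read as $1/(2A_0)$ when $B_0^2=2A_0$.

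2. *Condition (2) is sharp.* If it fails, (5) shows that $A$ is constant.

3. *The velocity gradient.* By (5), $|B|$ diverges together with $A$ if $\alpha=1$ and $B_0\neq0$. Otherwise $B$ is constant. These are the two mechanisms described in [1, Remark 3.2].

4. *Earlier breakdown cannot be excluded.* Take $\alpha=\beta=1$, $v_0=0$ and $\omega_0=(2-\cos x)^2\sin^2x$. A solution exists by Theorem 2 below. The zeros $0$ and $\pi$ have curvatures $2$ and $18$. Theorem 1 applied at $\pi$ gives $T\le1/(54\kappa)$, whereas $t_0=1/(6\kappa)$ at the origin.

## 3. Solutions satisfying the hypotheses exist

Theorem FG refers to the solutions constructed in [1, Theorem 2.1], which requires $\sqrt{\omega_0}\in H^m$ with $m\ge2$. But $\omega_0(0)=0<A_0$ forces $\sqrt{\omega_0}\sim\sqrt{A_0/2}\,|x|$ near $0$, so $\sqrt{\omega_0}\notin H^2$. As stated, that existence theorem does not cover the blow-up data.

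Theorem 1 is unaffected, since it holds for every classical solution. To produce such solutions we use the square-root unknown of [1, 2] (see also [9]), but allow it to change sign.

Put $a(z)=|z|^{2\alpha}$ and $b(z)=\kappa|z|^{2\beta}$. For $U=(v,\eta)$ consider

$$
v_t=(a(\eta)v_x)_x,\qquad
\eta_t=(b(\eta)\eta_x)_x+\frac{a'(\eta)}{4\alpha}\,v_x^2+\frac{b'(\eta)}{2\beta}\,\eta_x^2, \tag{7}
$$

abbreviated as $U_t=N(U)$. Multiplying the second equation by $2\eta$ shows that $(v,\eta^2)$ solves (1).

**Theorem 2.** *Let $m\ge2$ be an integer and $U_0=(v_0,\eta_0)\in H^m(\mathbb T)^2$. Assume one of the following:*

*(a) each of $\alpha,\beta$ is an integer or at least $(m+1)/2$;*

*(b) $\eta_0\ge0$, and each of $2\alpha,2\beta$ is an integer or at least $m+1$.*

*Then for some $T>0$, system (7) has a unique solution with data $U_0$ in*
$$L^\infty(0,T;H^m)\cap\bigcap_{\sigma<m}C([0,T];H^\sigma).$$
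*Moreover $a(\eta)\partial_x^{m+1}v$ and $b(\eta)\partial_x^{m+1}\eta$ lie in $L^2((0,T)\times\mathbb T)$, and $\eta\ge0$ in case (b).*

Case (a) with $m=3$ gives classical solutions for all exponents in Theorem FG, whenever $\omega_0=\eta_0^2$ with $v_0,\eta_0\in H^3$. For example, $v_0=2\sin x$ and $\omega_0=\sin^2x$ satisfy all the conditions on the data in Theorem FG. For integer exponents one may take $m=5$. Case (b) recovers [1, Theorem 2.1]. We make no existence claim for data without such a square root.

**Proof.** Write $\partial=\partial_x$, let $\|\cdot\|$ be the $L^2$ norm, and put $\|u\|_j^2=\|u\|^2+\|\partial^ju\|^2$, with scalar product $\langle\cdot,\cdot\rangle_j$. We use that $H^j(\mathbb T)$ is an algebra embedded in $L^\infty$ for $j\ge1$.

Let $(\phi,u)$ stand for either $(a,v)$ or $(b,\eta)$. By hypothesis, $\phi$ is $C^m$ with locally Lipschitz $m$-th derivative, on $\mathbb R$ in case (a) and on $[0,\infty)$ in case (b). Since $\alpha,\beta\ge1$, on bounded subsets of $\mathbb R$ the functions $\sqrt\phi$ and $\phi'$ are Lipschitz, and $|\phi'|\le C\sqrt\phi$.

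*Energy estimate.* Let $U$ be smooth with $\|U\|_m\le R$, and with $\eta\ge0$ in case (b). Constants may depend on $R$. Set $D_\phi=\|\sqrt{\phi(\eta)}\,\partial^{m+1}u\|$. The product and chain rules give

$$
\partial^m(\phi(\eta)u_x)=\phi(\eta)\partial^{m+1}u+\phi'(\eta)P+S,\qquad
P=\sum_{j=1}^m\binom mj\partial^j\eta\;\partial^{m+1-j}u .
$$

Each term of $S$ is a constant times $\phi^{(l)}(\eta)$, with $2\le l\le m$, times $l+1$ derivatives of components of $U$ whose orders are positive and sum to $m+1$. Each such order is at most $m-1$, so $\|S\|_1\le C$. In each term of $P$, both orders are at most $m$ and one is at most $m-1$, so $\|P\|\le C$.

Integrate by parts, and then integrate the term containing $S$ by parts once more:

$$
\big\langle(\phi(\eta)u_x)_x,u\big\rangle_m
\le-D_\phi^2-\int\phi'(\eta)P\,\partial^{m+1}u+\int S_x\,\partial^mu
\le-D_\phi^2+C(1+D_\phi).
$$

For the source terms, note that $\|\phi'(\eta)\|_m\le C$. The product rule therefore gives

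$$
\|\phi'(\eta)u_{xx}\|_{m-1}\le C+\|\phi'(\eta)\partial^{m+1}u\|\le C(1+D_\phi).
$$

Estimating $(\phi'(\eta)u_x^2)_x=(\phi'(\eta))_x\,u_x^2+2\,(\phi'(\eta)u_{xx})\,u_x$ in the algebra $H^{m-1}$, we get $\|\phi'(\eta)u_x^2\|_m\le C(1+D_\phi)$. By Young's inequality there are $c,K>0$, depending on $R$, such that

$$
2\langle N(U),U\rangle_m+c\,\mathcal D(U)\le K,\qquad
\mathcal D(U):=\|a(\eta)\partial^{m+1}v\|^2+\|b(\eta)\partial^{m+1}\eta\|^2. \tag{8}
$$

*Existence in case (a).* Take $R^2=\|U_0\|_m^2+2$ and $T=1/K$. Let $\Pi_n$ be the projection onto Fourier modes of modulus at most $n$. Solve the finite-dimensional ODE $\partial_tU_n=\Pi_nN(U_n)$ with $U_n(0)=\Pi_nU_0$. As long as $\|U_n\|_m\le R$, (8) gives

$$
\|U_n(t)\|_m^2+c\int_0^t\mathcal D(U_n)\le\|U_0\|_m^2+Kt. \tag{9}
$$

The right side is less than $R^2$ for $t\le T$. So $U_n$ exists and satisfies (9) on $[0,T]$, and $\partial_tU_n$ is bounded in $L^\infty(0,T;L^2)$.

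By Arzelà–Ascoli and interpolation, a subsequence converges in $C([0,T];H^\sigma)$ for every $\sigma<m$, hence in $C([0,T];C^1)$. The limit therefore solves (7). The weighted top derivatives converge as distributions, because

$$
\phi(\eta)\partial^{m+1}u=\partial\big(\phi(\eta)\partial^mu\big)-(\phi(\eta))_x\,\partial^mu .
$$

By weak lower semicontinuity, the limit satisfies (9) for every $t$.

*Existence in case (b).* Replace $\eta_0$ by $\eta_0+\varepsilon$, with $\varepsilon>0$ so small that $\|U_0\|_m^2$ increases by less than $1$. Keep the same $R$ and $T$. For large $n$ we have $\eta_n(0)\ge\varepsilon/2$.

While $\eta_n\ge0$, the bounds above hold, and interpolation between $L^2$ and $H^1$ gives $\|\eta_n(t)-\eta_n(0)\|_{L^\infty}\le C\sqrt t$. So the construction yields a solution with $\eta\ge0$, satisfying (9), on an interval whose length $\tau>0$ depends only on $\varepsilon$ and $R$.

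For this solution $\eta_t\ge(b(\eta)\eta_x)_x$. Testing with $(\varepsilon-\eta)_+$ gives $\frac{d}{dt}\|(\varepsilon-\eta)_+\|^2\le0$, so $\eta\ge\varepsilon$. We may thus restart with the same $\tau$. The inequalities (9) on consecutive intervals add up, and we reach $T$ in finitely many steps. Finally let $\varepsilon\to0$, using the same compactness argument.

*Uniqueness.* Let $U_1,U_2\in L^\infty(0,T;H^2)$ be solutions, and let $\delta$ denote differences. Put $w_i=\partial u_i$, $\phi_i=\phi(\eta_i)$ and $\rho=\sqrt{\phi_1+\phi_2}$. The $w_i$ are bounded, and $|\phi_1-\phi_2|\le C\rho|\delta\eta|$ because $\sqrt\phi$ is locally Lipschitz. Hence

$$
\begin{aligned}
(\phi_1w_1-\phi_2w_2)\,\delta w&=\tfrac12\rho^2|\delta w|^2+\tfrac12(\phi_1-\phi_2)(w_1+w_2)\,\delta w\\
&\ge\tfrac12\rho^2|\delta w|^2-C\rho|\delta w||\delta\eta|,\\[2pt]
|\phi'(\eta_1)w_1^2-\phi'(\eta_2)w_2^2|&\le C\rho|\delta w|+C|\delta\eta| .
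\end{aligned}
$$

Test the difference of the two systems with $\delta U$. Young's inequality gives $\frac d{dt}\|\delta U\|^2\le C\|\delta U\|^2$, and uniqueness follows. ∎

Uniqueness also holds in the form stated in [1], that is, for solutions of (1) with $v$ and $\eta=\sqrt\omega$ in $L^\infty(0,T;H^2)$. For such a solution $\omega_t=2\eta N_2(U)$, and the second component $N_2(U)$ vanishes almost everywhere on $\{\eta=0\}$. Letting $\varepsilon\to0$ in $\partial_t\sqrt{\omega+\varepsilon}=\eta N_2(U)/\sqrt{\eta^2+\varepsilon}$ shows that $U$ solves (7).

## 4. Convection

The method of Section 2 also gives the convective variants [1, Theorems 4.1 and 4.3], with parity weakened to $v_0(0)=0$.

**Proposition 3.** *Add $vv_x$ and $v\omega_x$ to the respective left sides of (1). Consider a classical solution on $[0,T)$ with $v_0(0)=\omega_0(0)=0<A_0$. Put $\gamma=1$ if $\alpha=1$, and $\gamma=2B_0$ otherwise. Assume either that $B_0<0$, or that $B_0\ge0$, $\beta=1$ and $3\kappa A_0>\gamma$. Then the conclusion of Theorem 1 holds.*

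**Proof.** Glaeser's inequality now gives $|(\omega+v^2)_t|\le C(\omega+v^2)$. So $v$, $\omega$ and $\omega_x$ vanish at $x=0$ for all $t<T$. Step 2 then yields

$$
B'=B(pA-B),\qquad A'=A(kA+pB^2-2B).
$$

Extend $(A,B)$ to the maximal solution of these ODEs, defined on $[0,t_0)$. Then $A>0$, and $B$ keeps its sign.

If $B_0<0$, then $B'\le-B^2$ and $A'\ge2|B|A$. In particular $(\log|B|)'\le A+\frac12(\log A)'$.

If $B_0\ge0$, then $0\le B\le B_0\exp\big(p\int_0^tA\big)$ and $pB^2-2B\ge-\gamma$. So $A'\ge A(kA-\gamma)$, which keeps $A\ge A_0$ and gives $A'\ge(k-\gamma/A_0)A^2$.

In both cases $t_0<\infty$, $A$ increases, and a bound on $A$ would imply a bound on $B$. By maximality, $A\to+\infty$ as $t\uparrow t_0$. Since $\omega_{xx}(t,0)$ is continuous on $[0,T)$, we have $T\le t_0$, and the conclusion follows. ∎
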